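# Polynomial identities for perfect modules and shape equivalences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the graded endomorphism ring of a perfect module over any commutative ring spectrum satisfies an explicit integral polynomial identity which depends only on the number of cells. We deduce that a shape equivalence of compact metric spaces induces an equivalence between the $\infty$-categories of local systems of perfect modules. This answers the question of Edwards and Hastings on shape and strong shape equivalences for coefficients of finite rank. For arbitrary coefficients the question is left open.

## Introduction

In [EH], Edwards and Hastings compare two homotopy theories of towers of spaces. In the first, diagrams commute up to homotopy; in the second, they commute up to coherent homotopy. For compact metric spaces these are shape theory and strong shape theory. Towers which are isomorphic in the first theory are isomorphic in the second, but this does not say that a *given* map which is invertible in the first theory is invertible in the second. The question whether every shape equivalence of compacta is a strong shape equivalence is recorded under the name of Hastings in [Pe]; see also [DS]. Chapman and Siebenmann [CS] ask the analogous question in proper homotopy theory.

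The question can be put in terms of mapping spaces, cf. [DN]. Suppose that $f:X\to Y$ induces a bijection on the components of $\mathrm{Map}(-,K)$ for every CW-complex $K$. Is $\mathrm{Map}(Y,K)\to\mathrm{Map}(X,K)$ then a weak equivalence? This is clear for infinite loop spaces $K$, that is, for untwisted cohomology theories. The difficulty appears as soon as the coefficients are twisted. The hypothesis then says only that a class on $X$ comes from $Y$ *after an automorphism of the coefficient system*.

The aim of this article is to remove this automorphism for all coefficient systems of finite rank. The tool is a structure theorem for endomorphism rings.

**Theorem A.** *For each $n$ there is a multilinear non-commutative polynomial over $\mathbb Z$, with one coefficient equal to $1$, which vanishes identically on $\pi_*\mathrm{End}_R(M)$ for every $E_\infty$-ring $R$ and every retract $M$ of an $R$-module with at most $n$ cells. It also vanishes on the graded endomorphism ring of every local system of such modules, over any space.*

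**Theorem B.** *Let $f:X\to Y$ be a shape equivalence of compact metric spaces, and let $R$ be an $E_\infty$-ring. Then $f^*$ is an equivalence between the $\infty$-categories of local systems of perfect $R$-modules. In particular, $f$ induces isomorphisms in cohomology with coefficients in any such local system, and*
$$\mathrm{Map}(Y,B\mathrm{Aut}_R(M))\longrightarrow\mathrm{Map}(X,B\mathrm{Aut}_R(M))$$
*is a weak equivalence for every perfect $R$-module $M$.*

We prove Theorem B for arbitrary pro-spaces, with a uniform bound on the number of cells of the fibres, so that it applies to the question of Chapman and Siebenmann as well. In this generality it fails for coefficients of infinite rank.

**We do not settle either question in full.** That would require arbitrary polyhedra $K$ as targets, and our argument does not reach these.

Theorem A has further consequences. Perfect modules over $E_\infty$-rings are Dedekind finite, finitely generated rings of self-maps have polynomial growth, and finitely generated groups of self-equivalences satisfy the Tits alternative.

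For a strictly commutative differential graded ring, the endomorphism ring of a perfect module is a subquotient of a matrix ring, and the existence of an identity is elementary. No such matrices are available for a general $E_\infty$-ring. We know of no earlier statement of Theorem A, even for the sphere spectrum. There, Hopkins and Smith [HS] describe the centre of the endomorphism ring up to nilpotence, by means of the nilpotence theorem. That theorem is not used here.

Several ingredients of the proof are known. The vanishing of Schur functors in $\mathbb Q$-linear tensor categories was studied by Deligne [De], and its stability under extensions in triangulated categories by Mazza [Maz] and Guletskiĭ [Gu]. Stretched staircase partitions, and the resulting $p$-local idempotents on smash powers of finite spectra, are due to J. Smith; see [HS] and [Ra, Appendix C]. The relation between hook-shaped partitions and polynomial identities goes back to Amitsur and Regev [AR]. What we add is the assembly of these idempotents into one integral identity, valid also for local systems, and the passage from this identity to shape equivalences.

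The article is organised as follows.

Section 1 explains the argument for ordinary local systems of vector spaces.

Section 2 defines objects of finite rank and shows that an object with $n$ cells has rank at most $n$.

Section 3 constructs the integral identity satisfied by their tensor powers.

Section 4 proves Theorem A and its algebraic consequences.

Section 5 proves Theorem B.

Section 6 discusses particular instances, and shows that finiteness cannot be dropped for pro-spaces.

The Appendix contains two facts on partitions.

## 1. Informal description of the argument

Let $L$ be a local system of $n$-dimensional vector spaces on $Y$. Let $M\subseteq M'$ be its spaces of sections over $Y$ and over $X$. The hypothesis on $f$ implies that any vector of $M'$ can be moved into $M$ by an automorphism of $f^*L$. The automorphism can moreover be chosen to fix finitely many given vectors of $M$.

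If $M\ne M'$, this process never stops. It produces non-zero vectors $v_0,v_1,\dots$ and endomorphisms $a_1,a_2,\dots$ such that $a_i$ takes $v_{i-1}$ to $v_i$ and kills all earlier vectors. Of the $k!$ products of $a_1,\dots,a_k$, exactly one is then non-zero on $v_0$. For large $k$ this contradicts the polynomial identities of $n\times n$ matrices.

To repeat the argument for a local system of perfect modules, we need an identity for $A=L\otimes L^\vee$. It suffices to find an element of $\mathbb Z[\Sigma_k]$, with one coefficient equal to $1$, which acts as zero on $A^{\otimes k}$.

The vanishing of a map can be checked neither on fibres nor on the quotients of a cell filtration. The vanishing of an *idempotent* can be checked in both ways, since it amounts to the vanishing of an object. We therefore use idempotents, each defined after inverting some integer. These integers have no common prime factor, and placing the idempotents on disjoint blocks of tensor factors yields an integral identity.

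## 2. Objects of finite rank

**2.1. Conventions.** A *tensor category* is a presentable stable symmetric monoidal $\infty$-category whose tensor product preserves colimits in each variable. A *tensor functor* is a colimit-preserving symmetric monoidal functor. We write $\mathbf 1$ for the unit, $\mathbb S$ for the sphere spectrum, and $X[1/h]=X\otimes\mathbb S[1/h]$.

Equalities between maps are meant in the homotopy category. Idempotents split there, since it is triangulated and has countable coproducts [BN].

An object $X$ has *at most $n$ cells* if there is a sequence $0=X_0\to X_1\to\dots\to X_n=X$ whose cofibres are invertible or zero. Such an object is dualisable, and its dual and its suspensions have at most $n$ cells. If two objects have at most $m$ and $n$ cells, any extension of one by the other has at most $m+n$ cells. Hence their tensor product has at most $mn$ cells. The perfect modules over an $E_\infty$-ring are the retracts of modules with finitely many cells. Throughout, $n\ge1$.

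**2.2. Characters.** For a partition $\lambda$ of $k$, let $\chi_\lambda$ be the corresponding irreducible character of $\Sigma_k$. Let $h_\lambda=k!/\chi_\lambda(1)$; this is the product of the hook lengths of $\lambda$. Put
$$z_\lambda=\sum_{\sigma\in\Sigma_k}\chi_\lambda(\sigma)\,\sigma\in\mathbb Z[\Sigma_k].$$
Then $z_\lambda/h_\lambda$ is the primitive central idempotent of $\mathbb Q[\Sigma_k]$ belonging to $\lambda$.

We use the *hook theorem* [BR], [De]. If $V$ is a rational super vector space of dimension $(a|b)$, then $z_\lambda$ acts as zero on $V^{\otimes k}$ if and only if $\lambda_{a+1}\ge b+1$.

Let $\delta_n$ be the staircase $(n+1,n,\dots,1)$. By the hook theorem, $z_\lambda$ acts as zero for all $(a|b)$ with $a+b=n$ precisely when the diagram of $\lambda$ contains $\delta_n$.

**Definition 2.3.** For an object $X$ of a tensor category, let $S_\lambda X$ be the summand of $X^{\otimes k}[1/h_\lambda]$ split off by the idempotent $z_\lambda/h_\lambda$. We say that $X$ has *rank at most $n$* if $S_\lambda X=0$ for all $\lambda\supseteq\delta_n$.

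Observe that $S_\lambda X=0$ if and only if $z_\lambda$ acts as zero on $X^{\otimes k}[1/h_\lambda]$.

**Lemma 2.4.** *The property of having rank at most $n$ passes to retracts, is preserved by tensor functors, and is reflected by jointly conservative families of tensor functors.*

*Proof.* If $X$ is a retract of $X'$, then $X^{\otimes k}[1/h_\lambda]$ is a retract of $X'^{\otimes k}[1/h_\lambda]$, compatibly with the action of $z_\lambda$. This gives the first assertion.

A tensor functor $T$ commutes with tensor powers and their symmetric group actions, with inversion of $h_\lambda$, and with the splitting of idempotents. Thus $T(S_\lambda X)\simeq S_\lambda(TX)$, which gives the other two assertions. ∎

**Lemma 2.5.** *A direct sum of at most $n$ invertible objects has rank at most $n$.*

*Proof.* Since $\delta_m\subseteq\delta_n$ for $m\le n$, we may assume that $X=L_1\oplus\dots\oplus L_n$. The automorphism group of an invertible object is canonically $\pi_0\mathrm{End}(\mathbf 1)^\times$. In particular, the symmetry of $L_i\otimes L_i$ is multiplication by a scalar $\tau_i$ with $\tau_i^2=1$. Each adjacent transposition acts on $L_i^{\otimes m}$ as $\tau_i$. So even permutations act as $1$ and odd permutations as $\tau_i$.

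The object $X^{\otimes k}$ is the sum of the objects $L_w=L_{w_1}\otimes\dots\otimes L_{w_k}$ over all words $w$. If the letter $i$ occurs $m_i$ times in $w$, identify $L_w$ with $L_1^{\otimes m_1}\otimes\dots\otimes L_n^{\otimes m_n}$ by the shuffle which keeps equal letters in order.

Under these identifications, a permutation $\sigma:L_w\to L_{\sigma w}$ becomes the action of an element of $\Sigma_{m_1}\times\dots\times\Sigma_{m_n}$. It is thus multiplication by a monomial in the $\tau_i$ which depends only on $\sigma$ and $w$. Therefore $z_\lambda$ acts by the specialisation $t_i\mapsto\tau_i$ of a universal matrix with entries in
$$\Lambda=\mathbb Z[t_1,\dots,t_n]/(t_1^2-1,\dots,t_n^2-1).$$

Each specialisation $t_i\mapsto\pm1$ of this matrix is the matrix of $z_\lambda$ on the $k$-th tensor power of a super vector space of total dimension $n$. It vanishes for $\lambda\supseteq\delta_n$. These specialisations embed $\Lambda$ in a product of copies of $\mathbb Z$, so the universal matrix is zero. ∎

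**Proposition 2.6.** *An object with at most $n$ cells has rank at most $n$.*

*Proof.* Let $\mathcal C$ be the ambient tensor category. The category $\mathrm{Fil}(\mathcal C)$ of sequences $Y_0\to Y_1\to\cdots$ is a tensor category under Day convolution. The colimit and the total associated graded
$$\mathrm{gr}(Y)=\bigoplus_{i\ge0}Y_i/Y_{i-1},\qquad Y_{-1}=0,$$
are tensor functors $\mathrm{Fil}(\mathcal C)\to\mathcal C$. For spectra this is shown in [Lu, §§3.1–3.2], and the general case follows by tensoring with $\mathcal C$. The functor $\mathrm{gr}$ is conservative, by induction on $i$.

Prolong the cell filtration of $X$ by identities to an object $\widetilde X$ of $\mathrm{Fil}(\mathcal C)$. By Lemma 2.5, $\mathrm{gr}(\widetilde X)$ has rank at most $n$. By Lemma 2.4, so does $\widetilde X$, and hence so does its colimit $X$. ∎

**Definition 2.7.** An object has *locally at most $n$ cells* if there is a jointly conservative family of tensor functors, each of which takes it to a retract of an object with at most $n$ cells.

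By Lemma 2.4 and Proposition 2.6, such an object has rank at most $n$.

The main example is a local system $L:B\to\mathrm{Mod}_R$ on a space $B$ whose fibres are retracts of modules with at most $n$ cells. The family consists of the evaluations at the points of $B$. Such a local system is dualisable, with dual formed fibrewise.

## 3. An integral identity for tensor powers

**3.1. The element $f_n$.** For each prime $p\le2n+1$, let $\lambda(p)$ be the partition obtained by multiplying all parts of $\delta_n$ by $p-1$. It contains $\delta_n$. Write $z_p=z_{\lambda(p)}$ and $h_p=h_{\lambda(p)}$, and put
$$k_p=|\lambda(p)|=(p-1)\binom{n+2}{2},\qquad k(n)=\sum_{p\le2n+1}k_p\le(n+1)^4.$$

Embed $\prod_p\Sigma_{k_p}$ in $\Sigma_{k(n)}$ by consecutive blocks, and form the product of the elements $z_p$. By Lemma A.2, each factor has a coefficient $\pm1$. Since the blocks are disjoint, the product has a coefficient $\pm1$, say at the permutation $\rho$. We define
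$$f_n=\pm\rho^{-1}\prod_{p\le2n+1}z_p=\sum_{\sigma}c_\sigma\,\sigma\in\mathbb Z[\Sigma_{k(n)}],$$
with the sign chosen so that $c_{\mathrm{id}}=1$.

**Theorem 3.2.** *If $X$ has rank at most $n$, then $f_n$ acts as zero on $X^{\otimes k(n)}$.*

*Proof.* Let $\Gamma_p$ be the fibre of $\mathbb S\to\mathbb S[1/h_p]$. By hypothesis, $z_p$ acts as zero on $X^{\otimes k_p}[1/h_p]$. Hence the composite
$$X^{\otimes k_p}\xrightarrow{\ z_p\ }X^{\otimes k_p}\longrightarrow X^{\otimes k_p}[1/h_p]$$
is zero, and $z_p$ factors through $X^{\otimes k_p}\otimes\Gamma_p$. The element $\prod_pz_p$ acts as the tensor product of these maps. It therefore factors through
$$X^{\otimes k(n)}\otimes\bigotimes_{p\le2n+1}\Gamma_p .$$

It remains to see that the spectrum $\bigotimes_p\Gamma_p$ is zero. This may be checked after localising at each prime $q$. The $q$-localisation of $\Gamma_p$ vanishes whenever $q$ does not divide $h_p$. By Lemma A.1, this is the case for $p=q$ if $q\le2n+1$, and for $p=2$ if $q>2n+1$. ∎

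**Remark 3.3.** In a $q$-local tensor category a single block suffices. For $q=2$ or $q>2n+1$, the element $z_{\delta_n}$ already acts as zero, in degree $\binom{n+2}{2}$.

This degree is optimal. Suppose a non-zero element of $\mathbb Z[\Sigma_k]$ acts as zero on the $k$-th smash power of every wedge of $n$ spheres localised at $q$. Passing to rational homology, the hook theorem gives a partition of $k$ which contains $\delta_n$.

## 4. Endomorphism rings and automorphism groups

With the notation of 3.1 and $k=k(n)$, define
$$F_n(x_1,\dots,x_k)=\sum_{\sigma\in\Sigma_k}c_\sigma\,x_{\sigma^{-1}(1)}\cdots x_{\sigma^{-1}(k)}.$$
This polynomial is multilinear, and the monomial $x_1\cdots x_k$ has coefficient $1$. We call such a polynomial *monic*. A ring *satisfies* it if it vanishes for all values of the variables.

**Proposition 4.1.** *Let $A$ be a monoid in the homotopy category of a tensor category. If $A$ has rank at most $n$, then the ring $\bigoplus_i[\Sigma^{2i}\mathbf 1,A]$ satisfies $F_n$.*

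*Proof.* By multilinearity it suffices to consider homogeneous elements $a_1,\dots,a_k$. A permutation of spheres of even dimension has degree one. By naturality of the symmetry,
$$\sigma\circ(a_1\otimes\dots\otimes a_k)=a_{\sigma^{-1}(1)}\otimes\dots\otimes a_{\sigma^{-1}(k)}.$$
Thus $F_n(a_1,\dots,a_k)$ is the composite of $a_1\otimes\dots\otimes a_k$, the endomorphism $f_n$ of $A^{\otimes k}$, and the multiplication $A^{\otimes k}\to A$. It vanishes by Theorem 3.2. ∎

The following statement contains Theorem A.

**Theorem 4.2.** *Let $X$ be a dualisable object with locally at most $n$ cells. Then $\pi_0\mathrm{End}(X)$ satisfies $F_{n^2}$, and $\pi_*\mathrm{End}(X)$ satisfies $F_{4n^2}$.*

*Proof.* Tensor functors preserve duals, so the monoid $X\otimes X^\vee$ has locally at most $n^2$ cells. By Proposition 4.1, the even part of $\pi_*\mathrm{End}(X)$ satisfies $F_{n^2}$. This proves the first assertion. It also shows that the even part of $\pi_*\mathrm{End}(X\oplus\Sigma X)$ satisfies $F_{4n^2}$.

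In the graded homotopy category there is an invertible morphism $u:X\to\Sigma X$ of odd degree. Write an element of $\pi_*\mathrm{End}(X)$ as $a_0+a_1$, with $a_0$ even and $a_1$ odd. The assignment
$$a_0+a_1\longmapsto\begin{pmatrix}a_0&a_1u^{-1}\\ ua_1&ua_0u^{-1}\end{pmatrix}$$
is an injective ring homomorphism into the even part of $\pi_*\mathrm{End}(X\oplus\Sigma X)$. This proves the second assertion. ∎

We shall use these identities through the classical staircase argument, which gives the lower bound in [AL].

**Lemma 4.3.** *Let $E$ be a ring satisfying a monic polynomial of degree $k$. Let $a_1,\dots,a_k\in E$, and let $v_0,\dots,v_k$ be elements of a left $E$-module such that*
$$a_iv_{i-1}=v_i,\qquad a_jv_{i-1}=0\quad\text{for }j>i.$$
*Then $v_k=0$.*

*Proof.* Let $\pi$ be a non-trivial permutation, and let $i$ be minimal with $\pi(i)\ne i$. Then $\pi(i)>i$, so
$$a_{\pi(k)}\cdots a_{\pi(1)}v_0=a_{\pi(k)}\cdots a_{\pi(i)}v_{i-1}=0.$$
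Now substitute $x_i=a_{k+1-i}$ in the polynomial and apply the result to $v_0$. The only remaining term is $a_k\cdots a_1v_0=v_k$. ∎

**4.4. Finitely generated rings with an identity.** We recall two facts about a ring $E$ which is generated by finitely many elements and satisfies a monic polynomial of degree $k$.

The first is Shirshov's height theorem, see [Ro]. There is an integer $H$ such that every word in the generators is an integral combination of words of the same length and of the form $w_1^{m_1}\cdots w_t^{m_t}$, where $t\le H$ and each $w_i$ has length at most $k$.

The second concerns the prime radical $N$ of $E$. It is nilpotent by Braun's theorem [Br]. It is the intersection of finitely many prime ideals, and by Posner's theorem each prime quotient embeds in a matrix ring over a field; see [Pr] for both statements. Thus $E/N$ embeds in a finite product of matrix rings over fields.

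**Corollary 4.5.** *Let $X$ be dualisable with locally at most $n$ cells, and put $k=k(4n^2)$.*

(a) *If $\Sigma^dX\simeq X\oplus Y$ for some integer $d$, then $Y=0$.*

(b) *Let $S$ be a finite set of graded self-maps of $X$. The group spanned by the composites of at most $m$ elements of $S$ has a number of generators bounded by a polynomial in $m$. If all composites of between $1$ and $k$ elements of $S$ are nilpotent, then all sufficiently long composites vanish.*

(c) *A finitely generated subgroup of $\pi_0\mathrm{Aut}(X)$ is virtually solvable or contains a free group of rank two. If it is a torsion group, it is finite.*

*Proof.* (a) The decomposition gives homogeneous elements $a,b$ of $\pi_*\mathrm{End}(X)$ with $ab=1$, such that the idempotent $e=1-ba$ splits off a suspension of $Y$. We have $ae=0=eb$. Hence the elements $e_{ij}=b^iea^j$ satisfy $e_{ij}e_{lm}=\delta_{jl}e_{im}$. Lemma 4.3, applied to $a_i=e_{i,i-1}$ and $v_i=e_{i0}$, gives $e_{k0}=0$. Therefore $e=e_{0k}e_{k0}=0$.

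(b) There are only finitely many words of length at most $k$. So the number of words of length at most $m$ which have the form in Shirshov's theorem is $O(m^H)$. In a sufficiently long word of this form, some exponent $m_i$ is as large as we please. The word then vanishes if $w_i$ is nilpotent.

(c) Let $G$ be the subgroup, and let $E$ be the ring generated by finitely many generators of $G$ and their inverses. By 4.4, $G$ maps to a finite product of general linear groups over fields, with kernel contained in the nilpotent group $1+N$.

By Tits' theorem [Ti], a finitely generated linear group is virtually solvable or contains a free group of rank two. If the image of $G$ in some factor contains such a free group, so does $G$. Otherwise $G$ is virtually solvable. Finally, a finitely generated virtually solvable torsion group is finite. ∎

## 5. Shape equivalences

**5.1. Pro-spaces.** For a pro-object $X=\{X_\alpha\}$ of the $\infty$-category of spaces, a space $K$ and a small $\infty$-category $\mathcal D$, put
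$$\mathrm{Map}(X,K)=\varinjlim_\alpha\mathrm{Map}(X_\alpha,K),\qquad\mathrm{Fun}(X,\mathcal D)=\varinjlim_\alpha\mathrm{Fun}(X_\alpha,\mathcal D).$$
The objects of $\mathrm{Fun}(X,\mathcal D)$ are the *local systems* on $X$ with values in $\mathcal D$.

A morphism $f:X\to Y$ of pro-spaces is a *shape equivalence* if $\mathrm{Map}(f,K)$ is bijective on components for all $K$. This holds whenever $f$ becomes invertible in the category of pro-objects of the homotopy category. It is a *strong shape equivalence* if $\mathrm{Map}(f,K)$ is an equivalence for all $K$.

A compact metric space is the limit of a tower of finite polyhedra and so defines a pro-space. For maps of compacta the two notions above are the usual ones, cf. [EH], [DN].

Fix an $E_\infty$-ring $R$. Let $\mathrm{Perf}_n(R)$ be the full subcategory of $\mathrm{Perf}(R)$ on the retracts of modules with at most $n$ cells. Fix also an exact functor $\Phi$ from $\mathrm{Perf}(R)$ to spectra. One may take the forgetful functor, or $N\otimes_R-$ for an arbitrary $R$-module $N$.

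For a local system $L\in\mathrm{Fun}(X,\mathrm{Perf}_n(R))$, represented by functors $L_\alpha$, put
$$H^i(X;\Phi L)=\varinjlim_\alpha\ \pi_{-i}\Big(\lim_{X_\alpha}\Phi L_\alpha\Big).$$
Since $\Phi$ is exact, this group is a left module over the ring
$$\pi_0\mathrm{End}(L)=\varinjlim_\alpha\pi_0\mathrm{End}(L_\alpha).$$

**Lemma 5.2.** *Let $f:X\to Y$ be a shape equivalence of pro-spaces, and let $L$ be a local system on $Y$ with values in $\mathrm{Perf}_n(R)$.*

(a) *The map $f^*:H^0(Y;\Phi L)\to H^0(X;\Phi f^*L)$ is injective.*

(b) *Let $M$ be its image. For any finite subset of $M$ and any $v\in H^0(X;\Phi f^*L)$, there is a unit $\gamma$ of $\pi_0\mathrm{End}(f^*L)$ which fixes the finite subset pointwise and satisfies $\gamma v\in M$.*

*Proof.* Let $K_0$ be the maximal $\infty$-groupoid in $\mathrm{Perf}_n(R)$. Let $K_r\to K_0$ be the fibration whose fibre over a module $P$ is $(\Omega^\infty\Phi P)^r$.

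The fibre of $\mathrm{Map}(Y,K_r)\to\mathrm{Map}(Y,K_0)$ over a local system $L'$ has set of components $H^0(Y;\Phi L')^r$. The fundamental group of the base at $L'$ is $\pi_0\mathrm{Aut}(L')$, and it acts on this set in the evident way. So $\pi_0\mathrm{Map}(Y,K_r)$ is the set of isomorphism classes of tuples
$$(L';t_1,\dots,t_r),\qquad t_i\in H^0(Y;\Phi L').$$
The same holds for $X$. By hypothesis, $f^*$ is bijective on these isomorphism classes, for every $r\ge0$.

(a) If $f^*s=0$, then $(L;s)$ and $(L;0)$ become isomorphic over $X$. They are therefore isomorphic over $Y$, whence $s=0$.

(b) Let the finite subset consist of $f^*s_1,\dots,f^*s_r$. By surjectivity for $r+1$, there are a tuple $(L';t_1,\dots,t_r,t)$ over $Y$ and an isomorphism $\alpha:f^*L\to f^*L'$ with
$$\alpha f^*s_i=f^*t_i,\qquad\alpha v=f^*t.$$
By injectivity for $r$, there is an isomorphism $\beta:L'\to L$ over $Y$ with $\beta t_i=s_i$. The unit $\gamma=(f^*\beta)\circ\alpha$ fixes each $f^*s_i$, and $\gamma v=f^*(\beta t)$ belongs to $M$. ∎

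The recursion in the next proof moves one new point while fixing all earlier ones. Abért [Ab] uses a recursion of this kind to show that certain permutation groups satisfy no law.

**Theorem 5.3.** *Under the hypotheses of Lemma 5.2, the map*
$$f^*:H^i(Y;\Phi L)\longrightarrow H^i(X;\Phi f^*L)$$
*is an isomorphism for every integer $i$.*

*Proof.* Replacing $\Phi$ by a suspension, we may assume that the degree is $0$. By Lemma 5.2(a), it remains to show that the image $M$ is all of $M'=H^0(X;\Phi f^*L)$.

Put $E=\pi_0\mathrm{End}(f^*L)$. By Theorem 4.2, $E$ is a filtered colimit of rings satisfying $F_{n^2}$. Hence $E$ satisfies $F_{n^2}$.

Call a subgroup of $M'$ *admissible* if it has the form $gM$ for a unit $g$ of $E$. Conjugating by $g$, we see that Lemma 5.2(b) holds with any admissible subgroup in place of $M$.

Suppose there is an element $v_0\in M'\setminus M$, and put $M_0=M$. We construct elements $v_i$ and admissible subgroups $M_i$ such that
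$$v_0,\dots,v_{i-1}\in M_i,\qquad v_i\notin M_i.$$
Given these for some $i$, choose a unit $\gamma$ which fixes $v_0,\dots,v_{i-1}$ and satisfies $\gamma v_i\in M_i$. Put
$$M_{i+1}=\gamma^{-1}M_i,\qquad a_{i+1}=\gamma^{-1}-1,\qquad v_{i+1}=a_{i+1}v_i .$$
The subgroup $M_{i+1}$ contains $v_0,\dots,v_i$. It does not contain $\gamma^{-1}v_i$, because $v_i\notin M_i$. So it does not contain $v_{i+1}=\gamma^{-1}v_i-v_i$, and the construction continues.

In particular, all $v_i$ are non-zero. On the other hand, $a_{i+1}$ takes $v_i$ to $v_{i+1}$ and kills $v_0,\dots,v_{i-1}$. Lemma 4.3 gives $v_k=0$ for $k=k(n^2)$, a contradiction. ∎

**Theorem 5.4.** *For every shape equivalence $f:X\to Y$ of pro-spaces, every $E_\infty$-ring $R$ and every $n$, the functor*
$$f^*:\mathrm{Fun}(Y,\mathrm{Perf}_n(R))\longrightarrow\mathrm{Fun}(X,\mathrm{Perf}_n(R))$$
*is an equivalence of $\infty$-categories.*

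*Proof.* It is essentially surjective, because $f^*$ is surjective on $\pi_0\mathrm{Map}(-,K_0)$.

For local systems $L$ and $L'$ on $Y$, the homotopy groups of the mapping spectrum from $L$ to $L'$ are the groups $H^{-i}(Y;L^\vee\otimes_RL')$, and likewise over $X$. The local system $L^\vee\otimes_RL'$ has values in $\mathrm{Perf}_{n^2}(R)$. By Theorem 5.3, $f^*$ is fully faithful. ∎

*Proof of Theorem B.* A finite polyhedron has finitely many components. So every local system of perfect modules on a compactum has values in some $\mathrm{Perf}_n(R)$, and Theorem 5.4 gives the first assertion. The statement on cohomology is Theorem 5.3.

Finally, $\mathrm{Map}(Y,B\mathrm{Aut}_R(M))$ is a union of components of the maximal $\infty$-groupoid in $\mathrm{Fun}(Y,\mathrm{Perf}(R))$, and similarly for $X$. The map between these two spaces is therefore an inclusion of components. It is surjective on components because $f$ is a shape equivalence. ∎

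## 6. Particular instances

**6.1. Finite spectra and fibrations.** Taking $R=\mathbb S$, the ring of stable self-maps of a finite complex with $n$ cells satisfies $F_{4n^2}$. The same identity holds for the fibrewise stable self-maps of a pointed fibration whose fibres are such complexes. No condition on the base is needed. In particular, Corollary 4.5(c) applies to the group of stable fibre homotopy equivalences over a base of infinite dimension.

**6.2. Equivariant, motivic and chromatic spectra.** For a finite group $G$, the geometric fixed point functors form a finite jointly conservative family of tensor functors on genuine $G$-spectra. They take compact objects to finite spectra. Theorem 4.2 and Corollary 4.5 thus apply to all compact $G$-spectra.

Since we allow arbitrary invertible cells, they also apply to finite cellular motivic spectra.

They apply, finally, to every dualisable $K(h)$-local spectrum. Indeed, base change to $K(h)$-local modules over Morava $E$-theory is a conservative tensor functor, and the dualisable objects in its target are perfect [Mat, §10].

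**6.3. Ends of locally compact polyhedra.** The complements of the compact subs, closed up to subpolyhedra, form a pro-space associated with a locally compact polyhedron. A weak proper homotopy equivalence in the sense of [CS] induces a shape equivalence of these pro-spaces. By Theorem 5.4, it induces an equivalence on local systems at infinity with values in $\mathrm{Perf}_n(R)$. There is no restriction on the dimension of the polyhedra.

**6.4. Finite structure groups.** For compacta, the finiteness of the fibre can be traded for finiteness of the structure group.

**Corollary.** *Let $f:X\to Y$ be a shape equivalence of compacta. Let $G$ be a topological group with the homotopy type of a finite complex, for instance a compact Lie group. For every map $Y\to BG$ and every local system of spectra $N$ on $BG$, the map $f^*:H^*(Y;N)\to H^*(X;N)$ is an isomorphism.*

*Proof.* The spectra of sections over $X$ and over $Y$ are filtered colimits of finite limits of fibres. They therefore preserve colimits in the variable $N$.

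The $\infty$-category of local systems of spectra on $BG$ is generated under colimits and desuspensions by $\Sigma^\infty_+G$. This local system has finite fibre, so Theorem 5.3 applies to it. ∎

**6.5. Coefficients of infinite rank.** Theorem 5.3 fails for general pro-spaces if the finiteness assumption is omitted. The following example is close in spirit to the unsplit homotopy idempotents of [FH].

For $m\ge1$, let $\Omega_m=\{0\}\cup\{m,m+1,\dots\}$. Let $H_m$ be the group of finitary permutations of $\Omega_m$, and let $G_m\subset H_m$ be the stabiliser of $0$. The inclusions define a map of towers
$$f:X=\{BG_m\}\longrightarrow Y=\{BH_m\}.$$

Conjugation by the transposition $(0\ m)\in H_m$ takes $H_{m+1}$ into $G_m$ and is the identity on $G_{m+1}$. The resulting maps $BH_{m+1}\to BG_m$ are inverse to $f$ up to free homotopy and the bonding maps. So $f$ is a shape equivalence.

Now let $L$ be the permutation module $\mathbb Z[\Omega_1]$. Its $H_m$-invariants are spanned by $1,\dots,m-1$, and its $G_m$-invariants by $0,\dots,m-1$. Hence $H^0(Y;L)\to H^0(X;L)$ is not surjective.

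These towers do not come from compacta. A proof of the full conjecture for compacta would thus have to use compactness in an essential way, which the proof of Theorem 5.3 does not. Conversely, a counterexample among compacta cannot be detected by a local system of perfect modules, nor by one whose structure group is a finite complex.

## Appendix: Two facts on partitions

**Lemma A.1.** *No hook length of $(p-1)\delta_n$ is divisible by $p$. The hook lengths of $\delta_n$ are at most $2n+1$.*

*Proof.* Put $m=n+1$. Row $i$ of $(p-1)\delta_n$ has length $(p-1)(m+1-i)$. Write a column index as $j=(p-1)(c-1)+r$ with $1\le r\le p-1$. Column $j$ then has length $m+1-c$. The hook length of the box $(i,j)$ is therefore
$$\big[(p-1)(m+1-i)-j\big]+\big[m+1-c-i\big]+1=p\,(m+2-i-c)-r .$$
This is not divisible by $p$. For $p=2$ its largest value is $2m-1=2n+1$. ∎

**Lemma A.2.** *Every irreducible character $\chi_\lambda$ of $\Sigma_k$ takes the value $1$ or $-1$.*

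*Proof.* Evaluate $\chi_\lambda$ on a permutation whose cycle lengths are the hook lengths of the diagonal boxes of $\lambda$. The hook of the box $(1,1)$ is longer than every other hook. So there is exactly one rim hook of that length.

Removing it leaves the partition obtained by deleting the first row and the first column of $\lambda$. Its diagonal hook lengths are the remaining cycle lengths. The Murnaghan–Nakayama rule and induction give the value $\pm1$. ∎

## References

[Ab] M. Abért, *Group laws and free subgroups in topological groups*, Bull. London Math. Soc. 37 (2005).

[AL] S. A. Amitsur and J. Levitzki, *Minimal identities for algebras*, Proc. Amer. Math. Soc. 1 (1950).

[AR] S. A. Amitsur and A. Regev, *PI-algebras and their cocharacters*, J. Algebra 78 (1982).

[BN] M. Bökstedt and A. Neeman, *Homotopy limits in triangulated categories*, Compositio Math. 86 (1993).

[BR] A. Berele and A. Regev, *Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras*, Adv. Math. 64 (1987).

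[Br] A. Braun, *The nilpotency of the radical in a finitely generated PI ring*, J. Algebra 89 (1984).

[CS] T. A. Chapman and L. C. Siebenmann, *Finding a boundary for a Hilbert cube manifold*, Acta Math. 137 (1976).

[De] P. Deligne, *Catégories tensorielles*, Mosc. Math. J. 2 (2002).

[DN] J. Dydak and S. Nowak, *Function spaces and shape theories*, Fund. Math. 171 (2002).

[DS] J. Dydak and J. Segal, *Strong shape theory*, Dissertationes Math. 192 (1981).

[EH] D. A. Edwards and H. M. Hastings, *Čech and Steenrod homotopy theories with applications to geometric topology*, Lecture Notes in Math. 542, Springer, 1976.

[FH] P. Freyd and A. Heller, *Splitting homotopy idempotents II*, J. Pure Appl. Algebra 89 (1993).

[Gu] V. Guletskiĭ, *Finite-dimensional objects in distinguished triangles*, J. Number Theory 119 (2006).

[HS] M. J. Hopkins and J. H. Smith, *Nilpotence and stable homotopy theory II*, Ann. of Math. 148 (1998).

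[Lu] J. Lurie, *Rotation invariance in algebraic K-theory*, preprint, 2015.

[Mat] A. Mathew, *The Galois group of a stable homotopy theory*, Adv. Math. 291 (2016).

[Maz] C. Mazza, *Schur functors and motives*, K-Theory 33 (2004).

[Pe] E. Pearl (ed.), *Problems from Topology Proceedings*, arXiv:math/0312456.

[Pr] C. Procesi, *Rings with polynomial identities*, Marcel Dekker, 1973.

[Ra] D. C. Ravenel, *Nilpotence and periodicity in stable homotopy theory*, Ann. of Math. Stud. 128, Princeton, 1992.

[Ro] L. H. Rowen, *Polynomial identities in ring theory*, Academic Press, 1980.

[Ti] J. Tits, *Free subgroups in linear groups*, J. Algebra 20 (1972).
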